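\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremintr}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\def\Z{\mathbb Z}
\def\bA{\mathbb A}
\def\bD{\mathbb D}
\def\Ga{\mathbb G_a}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\sD{\mathscr D}
\def\sF{\mathscr F}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\sHom{\mathcal Hom}
\def\Ker{\operatorname{Ker}}
\def\Spec{\operatorname{Spec}}
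\def\Pic{\operatorname{Pic}}
\def\Cl{\operatorname{Cl}}
\def\FRP{\mathrm{FRP}}
\def\red{\mathrm{red}}
\def\spl{\mathrm{sp}}
\def\RG{R\underline{\Gamma}}
\def\WL#1#2{W_m\Omega^{#1}_{#2,\log}}

\begin{document}

\title[Duality on singular varieties]{Duality for logarithmic de Rham-Witt sheaves on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the duality theorem of Jannsen, Saito and Zhao to all normal varieties over a finite or perfect field of characteristic $p>0$, with no assumption on the singularities or on a compactification. The coefficients are intersection complexes, obtained from the logarithmic de Rham-Witt sheaves of the smooth locus by Deligne's formula with half-integral perversities. We also obtain a duality of finite groups for any fixed effective Weil divisor on a normal proper variety. The half-integers cannot be avoided: we determine exactly the normal proper surfaces on which duality holds without them.
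\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$ and put $\Lambda=\Z/p^m\Z$. On a smooth variety $X$ of dimension $d$ over $k$, the logarithmic de Rham-Witt sheaves $\WL rX$ take the place of the Tate twists of $\Lambda$. For $k$ finite and $X$ proper, Milne \cite{Mi} proved that $H^i(X,\WL rX)$ and $H^{d+1-i}(X,\WL{d-r}X)$ are dual finite groups. Jannsen, Saito and Zhao \cite{JSZ} extended this to the complement $U$ of a simple normal crossing divisor in $X$. Their theorem is a perfect pairing
\begin{equation}\label{jsz}\tag{1}
H^i(U,\WL rU)\times\varprojlim_D H^{d+1-i}(X,\WL{d-r}{X|D})\to\Lambda,
\end{equation}
where $D$ runs over the effective divisors supported on $X-U$.

Gupta and Krishna \cite{GK} gave a version of \eqref{jsz} for an arbitrary divisor on a smooth projective variety. For a single divisor $D$ with simple normal crossing support, dualities of finite groups were proved by Ren and R\"ulling \cite{RR} and by Krishna and Majumder \cite{KM}. All these results require $X$ to be smooth. On singular varieties there is a duality for constructible \'etale coefficients (\cite{Mo}, \cite{Ge}), which covers $r=0$, and Sato \cite{Sa} treated all $r$ on proper normal crossing varieties. Kato \cite{Ka1,Ka2} defined a dualizing functor on any variety, for complexes built from coherent sheaves. To use it on a singular variety one must know which extensions of $W_m\Omega^r_{\log}$ across the singularities are of this kind, and what their duals are.

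In topology, Poincar\'e duality on singular spaces is restored by intersection complexes \cite{GM}. We show here that the same can be done for \eqref{jsz}, provided that truncations at half-integers are allowed. The complex $\tau_{\le n-1/2}F$ is obtained from $\tau_{\le n}F$ by keeping only the \emph{split part} of $\cH^n(F)$, an analogue of the maximal split subgroup of a unipotent group (see \S\ref{half}). A \emph{perversity} is a function $t\colon\{2,3,\dots\}\to\frac12\Z$ such that both $t$ and
\[
t^*(c):=c-\tfrac32-t(c)
\]
are non-negative and non-decreasing. Let $U$ be a normal variety of dimension $d$. Choose open subsets $U_1\subset\dots\subset U_d=U$ with $U_1$ smooth and $U-U_c$ of codimension $>c$, and let $j_c\colon U_{c-1}\to U_c$ be the inclusions. We prove that
\begin{equation}\label{deligne}\tag{2}
I_t\WL rU:=\tau_{\le t(d)}Rj_{d*}\cdots\tau_{\le t(2)}Rj_{2*}\WL r{U_1}
\end{equation}
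is the same for all sufficiently small choices of the $U_c$. For $t=0$ it is the direct image sheaf from the smooth locus. For integer valued $t$ it can be computed on the usual \'etale site.

\begin{theoremintr}[see Theorem \ref{main}]\label{A}
Let $k$ be finite and let $U$ be any normal variety of dimension $d$ over $k$. For all $i,r,m$ and every perversity $t$ there is a perfect pairing
\[
H^i(U,I_t\WL rU)\times H^{d+1-i}_c(U,I_{t^*}\WL{d-r}U)\to\Lambda
\]
between a discrete and a profinite group. If $U$ is proper, both groups are finite.
\end{theoremintr}

Here $H_c$ is an inverse limit of finite cohomology groups of an arbitrary compactification (Definition \ref{compact}). In the situation of \cite{JSZ} one recovers \eqref{jsz}, see Remark \ref{compare}. The duality with a fixed modulus extends in the same way. Let $W_m\sF^r_{X|D}$ denote the two-term complex with poles along $D$ of \cite{KM}, recalled in \S\ref{pairing}.

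\begin{theoremintr}[see Theorem \ref{main}]\label{B}
Let $k$ be finite, let $X$ be any normal proper variety of dimension $d$ over $k$, and let $D$ be any effective Weil divisor on $X$. For every perversity $t$ with $t(2)=\frac12$ there is a perfect pairing of finite groups
\[
H^i(X,I_tW_m\sF^r_{X|D})\times H^{d+1-i}(X,I_{t^*}\WL{d-r}{X|D+D_\red})\to\Lambda .
\]
\end{theoremintr}

The integer valued perversities $t$ are exactly those of Goresky and MacPherson, and for them $t^*$ exceeds the classical complementary perversity by $\frac12$. One would like to drop this correction. For surfaces this would mean that Milne's theorem holds verbatim for the direct images from the smooth locus. That is false in general, and the obstruction is as follows.

\begin{theoremintr}[see Theorem \ref{surface}]\label{C}
Let $k$ be finite and let $X$ be a normal proper surface over $k$ with smooth locus $j\colon V\to X$. The pairings
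\[
H^i(X,j_*\WL rV)\times H^{3-i}(X,j_*\WL{2-r}V)\to\Lambda
\]
are perfect for all $i$ and $r$ if and only if $\Cl(\cO^{sh}_{X,x})/p$ is finite for every singular point $x$. This holds for rational singularities, and it fails for the cone over a smooth plane curve of degree at least $4$.
\end{theoremintr}

The proofs take place in Kato's triangulated category $\sD_c(X)$, which is generated by the coherent sheaves on the flat relatively perfect site of $X$. They rest on the first part of the following result. The second part gives the analogues of Theorems \ref{A} and \ref{B} over any perfect field.

\begin{theoremintr}[see Theorems \ref{constr} and \ref{perfect}]
Let $f\colon U\to S$ be any morphism of separated schemes of finite type over $k$, and let $F\in\sD_c(U)$. The cohomology sheaves of $F$ lie in $\sD_c(U)$, and Kato's dualizing functors satisfy $Rf_!\,\bD_UF\cong\bD_S\,Rf_*F$.
\end{theoremintr}

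Several ideas are borrowed. Over a field, the structure of $\sD_c$ and the behaviour of split and wound groups under duality are due to Bertapelle and Suzuki \cite[\S8]{BS} and to Suzuki \cite[\S3]{Su}. Our compact supports follow Deligne's for coherent sheaves \cite{De}. The construction of an intersection complex by two opposite truncations comes from the theory of perverse coherent sheaves \cite{AB}. The half-integral truncations are modelled on those used for integral coefficients in \cite[\S3.3]{BBD}, \cite{Ks} and \cite{Fr}. Theorem \ref{B} uses the local duality of \cite{KM} on the normal crossing locus.

The plan is as follows. In \S1 we prove that $\sD_c$ is stable under truncation. In \S2 we introduce the half-integral truncations and estimate their duals. The intersection complexes and their pairing are constructed in \S3. Finite base fields are treated in \S4, and perfect ones in \S5.

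\section{Constructible complexes}

The letters $X,U,V,Z,S$ denote separated schemes of finite type over $k$. A variety is such a scheme which is integral. Closed subsets carry the reduced structure.

\subsection{Basic properties}
A morphism $Y\to X$ is \emph{relatively perfect} if its relative Frobenius is an isomorphism. Let $X_\FRP$ be the category of flat relatively perfect $X$-schemes (in a fixed universe) with the \'etale topology. Flatness is automatic for smooth $X$ \cite{Ka1}. A \emph{sheaf} will be a sheaf of $\Lambda$-modules on $X_\FRP$, and $\sD(X)$ is the derived category of sheaves. Restriction to the small \'etale site is exact, preserves cohomology groups and commutes with derived direct images.

A quasi-coherent $\cO_X$-module $M$ defines a sheaf $Y\mapsto\Gamma(Y,M_Y)$, again written $M$. By flatness this functor is exact and commutes with derived direct images. Let $\sD_c(X)\subset\sD(X)$ be the smallest strictly full triangulated subcategory containing the coherent modules. We call its objects \emph{constructible}. They are preserved by proper direct images. We use the following results of Kato, see \cite[Thms. 4.3 and 5.1]{Ka1} for smooth schemes and \cite{Ka2} in general.

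\begin{theorem}[Kato]\label{kato}
There are objects $K_X\in\sD(X)$, compatible with restriction to open subschemes, such that $\bD_X=R\sHom_\Lambda(-,K_X)$ has the following properties.
\begin{itemize}
\item[(i)] It preserves $\sD_c(X)$, and $F\cong\bD_X\bD_XF$ for $F\in\sD_c(X)$.
\item[(ii)] $\bD_XM\cong R\sHom_{\cO_X}(M,\omega_X^\bullet)[-1]$ functorially in the coherent module $M$, where $\omega^\bullet_X$ is the coherent dualizing complex.
\item[(iii)] For $f\colon X\to S$ proper, a trace map $Rf_*K_X\to K_S$ induces $Rf_*\bD_XF\cong\bD_SRf_*F$ for $F\in\sD_c(X)$.
\item[(iv)] Let $X$ be smooth of pure dimension $d$. Then $\WL rX$ extends to a constructible sheaf $\nu_X(r)$, a successive extension of $m$ copies of $\Ker(1-C\colon Z\Omega^r_X\to\Omega^r_X)$. We have $\nu_X(0)=\Lambda$ and $K_X=\nu_X(d)[d]$, and the product induces $\nu_X(d-r)[d]\cong\bD_X\nu_X(r)$.
\end{itemize}
\end{theorem}

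If $X$ has pure dimension $d$, we put $F^\vee=\bD_X(F)[-d]$.

\begin{lemma}\label{closed}
Let $i\colon Z\to X$ be a closed immersion. Then $i_*$ is exact, commutes with filtered colimits, and has an exact left adjoint $i^*$ with $i^*i_*=\mathrm{id}$. In particular $i_*\colon\sD(Z)\to\sD(X)$ is fully faithful, and $\sD_c(X_\red)\cong\sD_c(X)$.
\end{lemma}

\begin{proof}
The first two properties hold on the small \'etale site of each $Y\in X_\FRP$. The assertions about $i^*$ are local, so let $X=\Spec R$ and $Z=\Spec R/J$, and consider only affine objects of the sites. We use Kato's canonical lifting (cf. \cite[\S3]{BS}).

A power of the Frobenius of $R/J^n$ factors through $R/J$, and base change along Frobenius is isomorphic to the identity on relatively perfect algebras. Hence reduction is an equivalence between flat relatively perfect algebras over $R/J^n$ and over $R/J$. Given such an algebra $A$ over $R/J$, let $A_n$ be its lifts and put $\hat A=\varprojlim A_n$. By \cite[Tag 0912]{St}, $\hat A$ is flat over $R$ and $N\otimes_R\hat A=\varprojlim N\otimes_RA_n$ for finite $R$-modules $N$. Taking for $N$ the module $R/J$, and then $R$ viewed through Frobenius, we see that $\hat A/J\hat A=A$ and that $\hat A$ is relatively perfect. Moreover $\Hom_R(B,\hat A)=\Hom_{R/J}(B/JB,A)$ for every flat relatively perfect $R$-algebra $B$. Therefore $i^*G$ is the sheafification of $A\mapsto G(\hat A)$. This is exact and $i^*i_*=\mathrm{id}$.

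The last assertion follows because a coherent $\cO_X$-module is a successive extension of $\cO_{X_\red}$-modules.
\end{proof}

\begin{lemma}\label{colim}
For $E\in\sD_c(X)$ the functors $\Ext^q_\Lambda(E,-)$ commute with filtered colimits of sheaves.
\end{lemma}

\begin{proof}
By the Mayer-Vietoris sequence we may assume that $X$ is affine, and by Lemma \ref{closed} that it is an affine space. Coherent modules then have finite free resolutions, so we may take $E=\cO$. This sheaf is represented by an affine object of $X_\FRP$, the relative perfection of $\Ga$ \cite[Prop. 1.4]{Ka1}. The \'etale cohomology of its powers commutes with filtered colimits. By the Breen-Deligne resolution so does $\Ext^q_\Z(\cO,-)$ (cf. \cite[proof of Prop. 8.10]{BS}). The triangle $\cO[1]\to\cO\otimes^L_\Z\Lambda\to\cO$ gives exact sequences
\[
\Ext^{q-1}_\Z\to\Ext^{q-2}_\Lambda\to\Ext^q_\Lambda\to\Ext^q_\Z\to\Ext^{q-1}_\Lambda ,
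\]
all with first argument $\cO$. We conclude by the five lemma and induction on $q$.
\end{proof}

\subsection{Extension from an open subscheme}
Let $j\colon V\to X$ be an open immersion, $i\colon Z\to X$ its complement, and $\cJ$ the ideal of $Z$.

\begin{definition}
A \emph{model} of $F\in\sD(V)$ is an object $\bar F\in\sD_c(X)$ with an isomorphism $\bar F|_V\cong F$. Morphisms of models are required to induce the identity of $F$. An \emph{exhaustion} of $F$ is a sequence of models $F_0\to F_1\to\cdots$, uniformly bounded below, such that $\varinjlim_n\cH^q(F_n)\to R^qj_*F$ is an isomorphism for all $q$.
\end{definition}

By Lemma \ref{colim} and the hyperext spectral sequence, an exhaustion satisfies
\begin{equation}\label{exh}
\varinjlim_n\Hom_X(E,F_n)\cong\Hom_V(E|_V,F)\quad\text{for all }E\in\sD_c(X).
\end{equation}
We also recall Deligne's formula \cite{De}: for a bounded coherent complex $M$,
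\begin{equation}\label{delformula}
\varinjlim_n\mathcal Ext^q_{\cO_X}(\cJ^n,M)\cong R^qj_*(M|_V).
\end{equation}

\begin{proposition}\label{models}\leavevmode
\begin{itemize}
\item[(i)] Every $F\in\sD_c(X)$ is the first term of an exhaustion of $F|_V$ whose transition maps have cones in $i_*\sD_c(Z)$.
\item[(ii)] Every object of $\sD_c(V)$ has a model.
\item[(iii)] If $F\in\sD_c(X)$ and $F|_V=0$, then $F$ is a direct summand of an object of $i_*\sD_c(Z)$.
\item[(iv)] For $F\in\sD_c(X)$ we have $\varinjlim_n\Hom_X(\cJ^n,F)\cong\Hom_V(\cO_V,F|_V)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{closed}, $i_*\sD_c(Z)$ is a triangulated subcategory. It contains the coherent modules which vanish on $V$.

(i) For a coherent module $M$, choose $b\ge0$ with $R^qj_*(M|_V)=0$ for $q>b$. By \eqref{delformula} we can take $F_n=\tau_{\le b}R\sHom_{\cO_X}(\cJ^n,M)$. It remains to treat the cone of a morphism $u\colon F\to G$ between objects having exhaustions as in (i). By \eqref{exh}, after passing to a subsequence of $(G_n)$, there are maps $u_n\colon F_n\to G_n$ with $u_0=u$ which commute with the transition maps. By the $3\times3$ lemma \cite[1.1.11]{BBD} they extend to a sequence of distinguished triangles $F_n\to G_n\to C_n$ in which the cone of $C_n\to C_{n+1}$ lies in $i_*\sD_c(Z)$. Compare the colimit of the long exact cohomology sequences with its analogue after applying $Rj_*j^*$. The five lemma shows that $(C_n)$ is an exhaustion.

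(ii) Coherent modules have models. By (i) and \eqref{exh}, a morphism between objects which have models extends to suitable models. Hence its cone has a model.

(iii) Take $(F_n)$ as in (i). By \eqref{exh} the map $F\to F_n$ is zero for large $n$, so $F[1]$ is a summand of its cone.

(iv) By Theorem \ref{kato}(ii) and \eqref{delformula}, the $\bD_X\cJ^n$ form an exhaustion. Apply \eqref{exh} to $E=\bD_XF$ and use biduality.
\end{proof}

\subsection{Constructibility of cohomology sheaves}

\begin{lemma}\label{surj}
Let $M$ be a coherent $\cO_X$-module and let $\psi_e\colon M\to M$ be $p^e$-linear for $1\le e\le h$. Then $1+\sum_e\psi_e$ is an epimorphism of sheaves on $X_\FRP$.
\end{lemma}

\begin{proof}
Locally choose a surjection $\cO^n\to M$ and lift each $\psi_e$ to a $p^e$-linear endomorphism of $\cO^n$. Then $1+\sum\psi_e$ lifts to an endomorphism of the group scheme $\Ga^n$ whose differential is the identity. It is \'etale, and it is surjective since the fibres of $\Ga^n$ are connected.
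\end{proof}

We call a sheaf \emph{elementary} if it is the kernel of a map
\begin{equation}\label{elem}
\phi\colon\cO^n\to\cO^s,\qquad \phi(x)_a=x_a+\sum_{b=1}^n\sum_{e=1}^hc_{abe}\,x_b^{p^e}\quad(1\le a\le s),
\end{equation}
where $0\le s\le n$ and the $c_{abe}$ are global functions. By Lemma \ref{surj}, $\phi$ is an epimorphism. So elementary sheaves are constructible.

\begin{lemma}\label{generic}
Let $X$ be a smooth variety and $F\in\sD_c(X)$. On a dense open subscheme, every $\cH^q(F)$ is a successive extension of elementary sheaves.
\end{lemma}

\begin{proof}
Let $L$ be the function field of $X$. By \cite[Prop. 3.2]{Su} (see also \cite[Prop. 8.12]{BS}), each $\cH^q(F|_L)$ is the sheaf of points of a smooth commutative unipotent algebraic group $G$ over $L$. The subgroups $p^aG$ filter $G$ with smooth quotients killed by $p$. Such a quotient has zero Verschiebung, so it is the kernel of a faithfully flat homomorphism $\Ga^n\to\Ga^s$ \cite[IV, \S3.6]{DG}. This homomorphism is smooth, so it has the form \eqref{elem} after a linear change of coordinates. This proves the assertion over $L$.

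For constructible $E$ and $F$ we have $\varinjlim_V\Hom_V(E,F)=\Hom_L(E,F)$, where $V$ runs over the dense affine open subschemes. For shifts of coherent modules $F$ this is Lemma \ref{colim}, and the general case follows by d\'evissage. We now use induction on the total number of steps of the filtrations over $L$. If $F|_L=0$, the identity of $F$ vanishes on some $V$. Otherwise let $G_L$ be the first step in the lowest non-zero sheaf $\cH^a(F|_L)$. On some $V$, the map $G_L[-a]\to F|_L$ extends to $G[-a]\to F$ with $G$ elementary. After shrinking $V$, its cone $F'$ satisfies the lemma. An elementary sheaf which vanishes over $L$ is zero, so $\cH^q(F')=0$ for $q<a$. Thus $\cH^a(F)$ is an extension of $\cH^a(F')$ by $G$, and $\cH^q(F)=\cH^q(F')$ for $q\ne a$.
\end{proof}

\begin{theorem}\label{constr}
For any $X$, the cohomology sheaves of a constructible complex are constructible. Moreover, a constructible complex which vanishes outside a closed subscheme $i\colon Z\to X$ lies in $i_*\sD_c(Z)$.
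\end{theorem}

\begin{proof}
The first assertion for a given scheme implies that its constructible sheaves are stable under kernels and cokernels, and hence that $\sD_c$ is stable under direct summands. By Lemma \ref{closed} and Proposition \ref{models}(iii), the second assertion therefore follows from the first one for $Z$.

We prove the first assertion by noetherian induction, and may assume that $X$ is reduced. Let $F\in\sD_c(X)$. Choose a non-empty smooth connected open subscheme $j\colon V\to X$ on which all $\cH^q(F)$ are successive extensions of elementary sheaves. Let $Z$ be the complement and $\cJ$ its ideal. Call a sheaf $G$ a \emph{lattice} if it is constructible and $G\to j_*j^*G$ is injective. Lattices are stable under extensions. Since $X$ is reduced, $\cJ^N$ is a lattice for $N\ge1$.

\begin{claim}
There is a morphism $E\to F$ in $\sD_c(X)$ which is an isomorphism on $V$ and such that all $\cH^q(E)$ are lattices.
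\end{claim}

We prove this by induction on the total number of steps of the filtrations on $V$. If $F|_V=0$, take $E=0$. Otherwise let $G=\Ker(\phi)$, with $\phi$ as in \eqref{elem}, be the first step in the lowest non-zero sheaf $\cH^a(F|_V)$. There is an integer $l\ge1$ such that $c\,\cJ^{l+1}\subset\cJ$ inside $j_*\cO_V$ for every coefficient $c$ of $\phi$. For $N\ge l$ and $e\ge1$ we have $p^eN\ge N+l$, so $x\mapsto cx^{p^e}$ preserves $\cJ^N$. By Lemma \ref{surj} we obtain exact sequences
\[
0\to G_N\to(\cJ^N)^{\oplus n}\xrightarrow{\ \phi\ }(\cJ^N)^{\oplus s}\to0,
\]
compatible as $N$ varies. Each $G_N$ is a lattice with $G_N|_V=G$. By Proposition \ref{models}(iv) and the five lemma,
\[
\varinjlim_N\Hom_X(G_N[-a],F)\cong\Hom_V(G[-a],F|_V).
\]
Hence $G[-a]\to F|_V$ extends to some $G_N[-a]\to F$. Let $F'$ be the cone and let $E'\to F'$ be given by the induction hypothesis. Complete $E'\to F'\to G_N[1-a]$ to a triangle $G_N[-a]\to E\to E'$. It maps to the triangle $G_N[-a]\to F\to F'$, and $E\to F$ is an isomorphism on $V$. For $q<a$ the lattice $\cH^q(E')$ vanishes on $V$, so it is zero. Thus $\cH^a(E)$ is an extension of $\cH^a(E')$ by $G_N$, and $\cH^q(E)=\cH^q(E')$ for $q\neq a$. This proves the claim.

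The cone $Q$ of $E\to F$ vanishes on $V$. By the noetherian induction hypothesis it lies in $i_*\sD_c(Z)$, and all $\cH^q(Q)$ are constructible. The connecting maps $\cH^q(Q)\to\cH^{q+1}(E)$ are zero, because the source vanishes on $V$ and the target is a lattice. So $\cH^q(F)$ is an extension of $\cH^q(Q)$ by $\cH^q(E)$, and is constructible.
\end{proof}

\section{Half-integral truncations}

Over $\Spec k$, the dual of $\Z/p\Z$ lies in degree $0$, whereas the dual of $\Ga$ lies in degree $1$. Duality becomes symmetric if a copy of $\Ga$ in degree $n$ is counted as lying in degree $n-\frac12$. We now make this precise over any $X$.

\subsection{Definition and basic properties}\label{half}
Let $\bA=\Spec k[z^{1/p^\infty}]$. If $Y$ is in $X_\FRP$, then so is $Y\times\bA$.

\begin{definition}
A sheaf $G$ is \emph{wound} if $G(Y)\to G(Y\times\bA)$ is bijective for all $Y\in X_\FRP$. It is \emph{split} if it has no non-zero wound quotient.
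\end{definition}

A sheaf is wound if and only if evaluation at $z=0$ is always injective. So wound sheaves are stable under subsheaves and extensions. They are also stable under direct images and under $\sHom(E,-)$ for any sheaf $E$.

For any $G$, let $G_1$ be the image of the morphism $G(-\times\bA)\to G$, $s\mapsto s(1)-s(0)$. It maps to zero in every wound quotient. If $G_1=0$, then $G$ is wound, as one sees by considering $s(zz')$ over $Y\times\bA\times\bA$. Repeating the construction with $G/G_1$, transfinitely, we arrive at the smallest subsheaf $G^\spl$ with wound quotient. It is split, since wound sheaves are stable under extensions. Thus the split and the wound sheaves form a torsion pair. In particular, split sheaves are stable under quotients and extensions. By construction $G\mapsto G^\spl$ commutes with restriction to any $Y\in X_\FRP$, and with $i_*$ for a closed immersion $i$.

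Every sheaf of $W_m\cO$-modules is split, because a section $s$ is joined to $0$ by $[z]s$. For smooth $X$ the sheaves $\nu_X(r)$ are wound. Indeed, we may assume $m=1$ and $Y$ affine. A section over $Y\times\bA$ is then a finite sum $\sum\omega_az^a$ equal to $\sum C(\omega_a)z^{a/p}$, and the term of highest degree shows that it is constant.

For $n\in\Z$ let $\sD^{\le n}$ and $\sD^{>n}$ have their usual meaning, and put
\[
\sD^{\le n-1/2}=\{F\in\sD^{\le n}\mid\cH^nF\text{ is split}\},\qquad
\sD^{>n-1/2}=\{F\in\sD^{>n-1}\mid\cH^nF\text{ is wound}\}.
\]
This is the $t$-structure obtained by tilting at the above torsion pair. So for every $s\in\frac12\Z$ the classes $\sD^{\le s}$ and $\sD^{>s}$ are stable under extensions, $\Hom(\sD^{\le s},\sD^{>s})=0$, and there are functorial triangles $\tau_{\le s}F\to F\to\tau_{>s}F$. The sheaf $\cH^n(\tau_{\le n-1/2}F)$ is $(\cH^nF)^\spl$. Both classes are preserved by restriction to open subschemes and by closed direct images. The class $\sD^{>s}$ is preserved by all derived direct images.

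\begin{lemma}\label{hom}
If $E\in\sD^{\le s}$ and $W$ is a wound sheaf, then $R\sHom(E,W)\in\sD^{>-s-1/2}$.
\end{lemma}

\begin{proof}
Let $n=\lceil s\rceil$. The complex has no cohomology below degree $-n$, and its cohomology in degree $-n$ is the wound sheaf $\sHom(\cH^nE,W)$. If $s=n-\frac12$, this sheaf is zero because $\cH^nE$ is split.
\end{proof}

\subsection{Behaviour under duality}
We say that a sheaf is \emph{finitely split} if it has a finite filtration whose graded pieces are quotients of sheaves $\cO^n$. This property passes to quotients and extensions. The next lemma is a version over an open subscheme of results of \cite[\S3]{Su}.

\begin{lemma}\label{gendual}
Let $G$ be a constructible sheaf on a smooth variety $Z$. The following statements hold on a dense open subscheme.
\begin{itemize}
\item[(i)] $G^\vee$ is concentrated in degrees $0$ and $1$, the sheaf $\cH^0(G^\vee)$ is wound, and $\cH^1(G^\vee)$ is finitely split. In particular $G^\vee\in\sD^{\le1/2}$.
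\item[(ii)] If $G$ is wound, then $\cH^1(G^\vee)=0$.
\item[(iii)] $G^\spl$ is finitely split.
\end{itemize}
\end{lemma}

\begin{proof}
We shrink $Z$ whenever convenient. Let $e=\dim Z$. We may assume $\Omega^e_Z\cong\cO$, so that $\cO^\vee\cong\cO[-1]$.

(i) The sheaf $\cH^0(G^\vee)=\sHom(G,\nu_Z(e))$ is wound. For the other assertions we may assume that $G$ is elementary, by Lemma \ref{generic}. They then follow from the triangle $\cO^s[-1]\to\cO^n[-1]\to G^\vee$ dual to \eqref{elem}.

(ii) By Lemma \ref{generic} we may assume that $\cH^1(G^\vee)$ is a successive extension of elementary sheaves. If it is non-zero, it has a non-zero map to $\cO$. This gives a non-zero morphism $G^\vee\to\cO[-1]$, whose dual is a non-zero map $\cO\to G$. That is impossible for wound $G$.

(iii) The sheaves $W=\cH^0(G^\vee)$ and $P=\cH^1(G^\vee)$ are constructible by Theorem \ref{constr}, so (i) and (ii) apply to them. Hence $W^\vee$ is a wound sheaf. Since $P$ is split, $\cH^0(P^\vee)=0$, and $P^\vee[1]$ is a finitely split sheaf. The dual of the triangle $W\to G^\vee\to P[-1]$ is thus an exact sequence $0\to P^\vee[1]\to G\to W^\vee\to0$. Therefore $G^\spl=P^\vee[1]$.
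\end{proof}

\begin{lemma}\label{splitpart}
Let $G$ be a constructible sheaf on $X$ which is split outside a closed subset $Z$. Then $G^\spl$ is constructible outside a nowhere dense closed subset of $Z$.
\end{lemma}

\begin{proof}
First let $G'$ be any constructible sheaf on a reduced scheme $Z'$. We show that $G'$ has a constructible split subsheaf whose quotient is wound on a dense open subscheme. By Lemma \ref{gendual}(iii), $(G')^\spl$ is finitely split on a dense open $V$. The first step of its filtration is the image of a map $\cO^n_V\to G'|_V$. By Proposition \ref{models}(iv) this extends to a map $(\cJ^N)^{\oplus n}\to G'$, where $\cJ$ is the ideal of $Z'-V$. The image is split, and it is constructible by Theorem \ref{constr}. We divide by it and repeat with the next step. After finitely many steps the quotient is wound on $V$.

Now consider the pairs $(P,Z')$, where $P\subset G$ is constructible and split, $Z'\supset Z$ is closed, and $G/P$ vanishes outside $Z'$. Choose a pair with $Z'$ minimal. By Theorem \ref{constr}, $G/P$ comes from a constructible sheaf $G'$ on $Z'$. After enlarging $P$, we may assume that $G'$ is wound on a dense open $V\subset Z'$. On $V-Z$ it is also split, and hence zero. By minimality $V\subset Z$, so $Z'=Z$. Outside $Z-V$ the sheaf $G/P$ is wound, and there $G^\spl=P$.
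\end{proof}

\begin{proposition}\label{trunc}
Let $X$ be a variety, $Z\subset X$ a closed subset of codimension $\ge c$, and $s\in\frac12\Z$. Let $F\in\sD_c(X)$ satisfy $F|_{X-Z}\in\sD^{\le s}$. After removing a closed subset of $Z$ of codimension $>c$ in $X$, the complexes $\tau_{\le s}F$ and $\tau_{>s}F$ are constructible, and
\[
(\tau_{>s}F)^\vee\in\sD^{\le c-s-1/2}.
\]
\end{proposition}

\begin{proof}
Constructibility follows from Theorem \ref{constr}, together with Lemma \ref{splitpart} for $\cH^nF$ if $s=n-\frac12$. We may assume that $i\colon Z\to X$ is smooth of pure codimension $c$. The complex $\tau_{>s}F$ vanishes outside $Z$. So it is a successive extension of complexes $i_*G[-a]$, where $G$ is a constructible sheaf on $Z$ and either $a\ge s+1$, or $a=s+\frac12$ and $G$ is wound. By Theorem \ref{kato}(iii),
\[
(i_*G[-a])^\vee=i_*(G^\vee)[a-c].
\]
Shrink $Z$ according to Lemma \ref{gendual}. The right hand side then lies in $\sD^{\le c-a+1/2}$ in the first case and in $\sD^{\le c-a}$ in the second. Both are contained in $\sD^{\le c-s-1/2}$.
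\end{proof}

For a closed subset $i\colon Z\to X$ with open complement $j$, put $\RG_ZE=R\sHom(i_*\Lambda,E)$. The exact sequence $0\to j_!\Lambda\to\Lambda\to i_*\Lambda\to0$ gives a triangle $\RG_ZE\to E\to Rj_*j^*E$.

\begin{proposition}\label{support}
Let $X$ be a variety and $Z\subset X$ a closed subset of codimension $\ge c$. If $E\in\sD_c(X)$ and $E^\vee\in\sD^{\le s}$, then $\RG_ZE\in\sD^{>c-s-1/2}$.
\end{proposition}

\begin{proof}
Suppose first that $Z$ is smooth and connected, of dimension $e$ and codimension $c'\ge c$. Theorem \ref{kato} gives
\begin{equation}\label{local}
\RG_ZE\cong R\sHom(E^\vee,(i_*\Lambda)^\vee)\cong R\sHom(E^\vee,i_*\nu_Z(e))[-c'].
\end{equation}
Since $i_*\nu_Z(e)$ is wound, Lemma \ref{hom} applies. In general let $Z'$ be the singular locus of $Z$ and $j'\colon X-Z'\to X$ the inclusion. We conclude by induction on $\dim Z$, using the triangle
\[
\RG_{Z'}E\to\RG_ZE\to Rj'_*\RG_{Z-Z'}(E|_{X-Z'}).\qedhere
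\]
\end{proof}

\section{The pairing on the intersection complexes}

In this section $X$ is a variety of dimension $d$, and $t$ is a perversity as defined in the introduction. Note that $t^*$ is again a perversity, that $t^{**}=t$, and that $\{t(2),t^*(2)\}=\{0,\frac12\}$.

\subsection{Intersection complexes}
An open subset of $X$ is \emph{big} if its complement has codimension $\ge2$. A \emph{filtration} of $X$ is a chain of open subsets $U_1\subset U_2\subset\cdots$ such that $X-U_c$ has codimension $>c$. Thus $U_c=X$ for $c\ge d$. We write $j_c\colon U_{c-1}\to U_c$ for the inclusions.

\begin{definition}
A constructible complex $F$ on a big open subset is \emph{$t$-admissible} if $F\in\sD^{\le t(2)}$ and $F^\vee\in\sD^{\le t^*(2)}$.
\end{definition}

\begin{theorem}\label{IC}
Let $F$ be $t$-admissible on a big open subset $X^\circ$. Up to unique isomorphism, $F$ has exactly one model $E\in\sD_c(X)$ such that, for some filtration with $U_1\subset X^\circ$,
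\begin{equation}\label{cond}
E|_{U_c}\in\sD^{\le t(c)}\quad\text{and}\quad E^\vee|_{U_c}\in\sD^{\le t^*(c)}\qquad\text{for all }c\ge2.
\end{equation}
We denote it by $I_tF$. For any such filtration, and hence also for every filtration by smaller open subsets,
\begin{equation}\label{formula}
I_tF\cong\tau_{\le t(d)}Rj_{d*}\cdots\tau_{\le t(2)}Rj_{2*}(F|_{U_1}).
\end{equation}
Moreover, there is a unique isomorphism $(I_tF)^\vee\cong I_{t^*}(F^\vee)$ extending the identity of $F^\vee$.
\end{theorem}

\begin{proof}
\textbf{Step 1: existence.} Put $U_1=X^\circ$ and $E_1=F$. Let $c\ge2$ and suppose that $E_{c-1}\in\sD_c(U_{c-1})$ has been constructed. We have $E_{c-1}\in\sD^{\le t(c)}$ and $E_{c-1}^\vee\in\sD^{\le t^*(c)}$, by admissibility if $c=2$ and by the monotonicity of $t$ and $t^*$ otherwise. By Proposition \ref{models}(ii), $E_{c-1}$ has a model $A$ on $X$.

We apply Proposition \ref{trunc} twice with $Z=X-U_{c-1}$, and let $U_c$ be the complement of the subsets which are removed. The first application shows that $B=\tau_{\le t(c)}A$ is constructible on $U_c$. It is still a model of $E_{c-1}$. The second shows that $Q=\tau_{>t^*(c)}(B^\vee)$ is constructible on $U_c$, with
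\[
Q^\vee\in\sD^{\le c-t^*(c)-1/2}=\sD^{\le t(c)+1}.
\]
Put $E_c=(\tau_{\le t^*(c)}(B^\vee))^\vee$. This is a model of $E_{c-1}$, and $E_c^\vee\in\sD^{\le t^*(c)}$ by biduality. The triangle $B\to E_c\to Q^\vee[1]$ shows that $E_c\in\sD^{\le t(c)}$. For $c\ge d$ we obtain a model on $X$ satisfying \eqref{cond}.

\textbf{Step 2: the formula.} Assume \eqref{cond} and put $Z=U_c-U_{c-1}$. On $U_c$ consider the triangle
\[
E\to Rj_{c*}j_c^*E\to\RG_ZE[1].
\]
The first term lies in $\sD^{\le t(c)}$. By Proposition \ref{support} with $s=t^*(c)$, the third lies in $\sD^{>t(c)}$. Hence
\begin{equation}\label{step}
E|_{U_c}\cong\tau_{\le t(c)}Rj_{c*}(E|_{U_{c-1}}),
\end{equation}
which gives \eqref{formula}.

\textbf{Step 3: uniqueness and duality.} Let $E$ and $E'$ be two models satisfying \eqref{cond}. We may assume that the filtrations agree, by intersecting them. By admissibility we may then replace each $U_c$ by $U_c\cup X^\circ$, so that $U_1=X^\circ$. By \eqref{step} and adjunction, restriction is a bijection $\Hom_{U_c}(E',E)\to\Hom_{U_{c-1}}(E',E)$ for every $c\ge2$. So the identity of $F$ extends uniquely to a morphism $E'\to E$, which is an isomorphism by symmetry. Finally, \eqref{cond} is unchanged when $(E,t)$ is replaced by $(E^\vee,t^*)$. This proves the last assertion.
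\end{proof}

By \eqref{formula}, $I_tF$ does not change when $X^\circ$ is replaced by a smaller big open subset. Admissibility is therefore a weak condition, as the following result shows.

\begin{proposition}
Let $G$ be a constructible sheaf on $X$ with no non-zero subsheaf which vanishes on a dense open subset. If $t(2)=0$, then $G$ is $t$-admissible on some big open subset.
\end{proposition}

\begin{proof}
By Lemma \ref{gendual}(i), $Q=\tau_{>1/2}(G^\vee)$ vanishes on a dense open subset. By Proposition \ref{trunc} with $c=1$, there is a big open subset on which $Q$ is constructible and $Q^\vee\in\sD^{\le0}$. There the map $Q^\vee\to G$ factors through $\cH^0(Q^\vee)$, so it is zero by the assumption on $G$. Hence $G^\vee\to Q$ is zero, which forces $Q=0$.
\end{proof}

\subsection{The pairing}\label{pairing}
For $t$-admissible $F$, Theorem \ref{IC} provides a pairing
\begin{equation}\label{pair}
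I_tF\otimes^L I_{t^*}(F^\vee)\to K_X[-d]
\end{equation}
which identifies each factor with the dual of the other. Assume now that $X$ is normal. Its smooth locus $V$ is big, and $\nu_V(r)^\vee=\nu_V(d-r)$. So $\nu_V(r)$ is $t$-admissible for every $t$.

\begin{definition}
The \emph{intersection logarithmic de Rham-Witt complex} of $X$ of perversity $t$ is $I_t\WL rX:=I_t\,\nu_V(r)$.
\end{definition}

By \eqref{formula} this is the complex \eqref{deligne} of the introduction.

Next let $D$ be an effective Weil divisor on $X$. Let $X^\circ$ be the largest open subset on which $X$ is smooth and $D_\red$ has simple normal crossings. It is big. On $X^\circ$, the sheaf $\WL r{X|D}$ of \cite{JSZ} is generated, for $r\ge1$, by the forms $d\log[x_1]\cdots d\log[x_r]$ with $x_1\in1+\cO(-D)$ a unit and all $x_a$ invertible outside $D$. For $r=0$ it is the extension by zero of $\Lambda$. Krishna and Majumder define on $X^\circ$ a complex
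\[
W_m\sF^r_{X|D}=\bigl[Z_1\mathrm{fil}_DW_m\Omega^r\xrightarrow{1-C}\mathrm{fil}_DW_m\Omega^r\bigr]
\]
in degrees $0$ and $1$, whose terms are $W_m\cO$-modules of forms with poles bounded by $D$. They prove that both objects extend to the relatively perfect site, as a constructible sheaf and a constructible complex of the same shape, and that
\[
(W_m\sF^r_{X|D})^\vee\cong\WL{d-r}{X|D+D_\red}\quad\text{on }X^\circ
\]
(\cite[Thms. 1.3 and 6.6]{KM}). Since $W_m\cO$-modules are split, $W_m\sF^r_{X|D}$ lies in $\sD^{\le1/2}$. Its dual is a sheaf, so it is $t$-admissible whenever $t(2)=\frac12$. Theorem \ref{IC} now gives the following.

\begin{corollary}\label{localdual}
Let $X$ be normal. For every perversity $t$ there is an isomorphism of constructible complexes
\[
(I_t\WL rX)^\vee\cong I_{t^*}\WL{d-r}X .
\]
If $t(2)=\frac12$, then also $(I_tW_m\sF^r_{X|D})^\vee\cong I_{t^*}\WL{d-r}{X|D+D_\red}$ for every effective Weil divisor $D$. \qed
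\end{corollary}

\section{Duality over finite fields}

Throughout this section $k$ is finite.

\subsection{Duality theorem}
If $X$ is proper and $E\in\sD_c(X)$, the groups $H^i(X,E)$ are finite and almost all zero, since this holds for coherent modules. For an arbitrary $U$ we choose, by Nagata's theorem, an open immersion into a proper scheme $X$.

\begin{definition}\label{compact}
For $F\in\sD_c(U)$ we define the profinite group
\[
H^i_c(U,F)=\varprojlim_{\bar F}H^i(X,\bar F),
\]
where the limit is taken over the category of models of $F$ on $X$.
\end{definition}

\begin{theorem}\label{verdier}
For any $U$ and any $F\in\sD_c(U)$ there is a natural pairing
\[
H^i(U,F)\times H^{1-i}_c(U,\bD_UF)\to\Lambda
\]
which identifies the second group with the Pontryagin dual of the discrete group $H^i(U,F)$. In particular $H_c$ does not depend on the choice of $X$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} For $E\in\sD_c(X)$ we show that
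\[
H^i(X,E)\times H^{1-i}(X,\bD_XE)\to H^1(X,K_X)\to H^1(k,\Lambda)=\Lambda
\]
is perfect. By Theorem \ref{kato}(iii) we may take $X=\Spec k$. As $\Lambda$ is self-injective, d\'evissage reduces us to $E=\cO$. The only non-zero groups are then $H^0(k,\cO)$ and $\Ext^1_\Lambda(\cO,\Lambda)$, and both are one-dimensional over $k$. The pairing satisfies $\langle ax,y\rangle=\langle x,ay\rangle$ for $a\in k$, and the Artin-Schreier extension shows that it is non-zero. Hence it is perfect.

\textbf{Step 2.} By Proposition \ref{models}, $F$ has an exhaustion $(F_n)$ on $X$. Since \'etale cohomology commutes with filtered colimits, $H^i(U,F)=\varinjlim H^i(X,F_n)$. By \eqref{exh}, every model of $F$ maps to some $F_n$, and two such maps agree after increasing $n$. So $(F_n)$ is cofinal in the category of models of $F$. The functor $\bD_X$ is an anti-equivalence from this category to that of the models of $\bD_UF$. Therefore
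\[
H^{1-i}_c(U,\bD_UF)=\varprojlim_nH^{1-i}(X,\bD_XF_n)\cong\varprojlim_n\Hom(H^i(X,F_n),\Lambda)=\Hom(H^i(U,F),\Lambda)
\]
as profinite groups. By cofinality this does not depend on the exhaustion.
\end{proof}

We can now prove our main result, which contains Theorems \ref{A} and \ref{B}.

\begin{theorem}\label{main}
Let $U$ be a normal variety of dimension $d$ and let $t$ be a perversity. Then \eqref{pair} induces a perfect pairing
\[
H^i(U,I_t\WL rU)\times H_c^{d+1-i}(U,I_{t^*}\WL{d-r}U)\to\Lambda .
\]
If $t(2)=\frac12$ and $D$ is an effective Weil divisor on $U$, it induces a perfect pairing
\[
H^i(U,I_tW_m\sF^r_{U|D})\times H_c^{d+1-i}(U,I_{t^*}\WL{d-r}{U|D+D_\red})\to\Lambda .
\]
In both cases the first group is discrete and the second is profinite. If $U$ is proper, then $H_c=H$ and all these groups are finite.
\end{theorem}

\begin{proof}
Combine Theorem \ref{verdier} with Corollary \ref{localdual}, noting that $\bD_UF=F^\vee[d]$.
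\end{proof}

\begin{remark}\label{compare}
Let $U$ be the complement of a simple normal crossing divisor $Z$ in a smooth proper variety $X$. Then $I_t\WL rU=\nu_U(r)$. The complexes $W_m\sF^r_{X|nZ}$ are models of $\nu_U(r)$, and their colimit on the \'etale site is $Rj_*\WL rU$ \cite[\S2]{KM}. Hence $\varinjlim_n H^i(X,W_m\sF^r_{X|nZ})=H^i(U,\WL rU)$. The dual of this identity says that the projection
\[
H_c^{d+1-i}(U,\nu_U(d-r))\to\varprojlim_nH^{d+1-i}(X,\WL{d-r}{X|nZ})
\]
is an isomorphism. Thus Theorem \ref{main} specializes to \eqref{jsz}.

For any normal $U$ the complex $I_0\WL0U$ restricts to $\Lambda$ on the \'etale site. So the description of the abelian fundamental group in \cite{JSZ} becomes
\[
H^d_c(U,I_{t}\WL dU)\cong\pi_1^{\mathrm{ab}}(U)/p^m\qquad\text{for }t(c)=c-\tfrac32 .
\]
\end{remark}

\subsection{Normal surfaces}
Let $X$ be a normal proper surface, with smooth locus $j\colon V\to X$ and singular locus $i\colon Z\to X$. A constructible sheaf supported on $Z$ is given by smooth unipotent groups over the fields $k(x)$, $x\in Z$, by Theorem \ref{constr} and \cite[Prop. 3.2]{Su}. Their identity components are successive extensions of copies of $\Ga$, and their component groups are wound. So the split part is given by the identity components, and the sheaf is wound if and only if its geometric stalks are finite.

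Only the value $t(2)\in\{0,\frac12\}$ matters here. By \eqref{formula} we have $I_0\nu_V(r)=j_*\nu_V(r)$ and a triangle of constructible complexes
\begin{equation}\label{defect}
j_*\nu_V(r)\to I_{1/2}\nu_V(r)\to P^r[-1],\qquad P^r=(R^1j_*\nu_V(r))^\spl .
\end{equation}
Together with Theorem \ref{main} it yields pairings
\begin{equation}\label{naive}
H^i(X,j_*\WL rV)\times H^{3-i}(X,j_*\WL{2-r}V)\to\Lambda .
\end{equation}

\begin{theorem}\label{surface}
For $r=0$ and $r=2$ the pairings \eqref{naive} are perfect. For $r=1$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $P^1=0$.
\item[(b)] The pairing \eqref{naive} is perfect for all $i$.
\item[(c)] The two groups in \eqref{naive} have the same order for all $i$.
\item[(d)] $\Cl(\cO^{sh}_{X,x})/p$ is finite for all $x\in Z$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: the cases $r=0,2$.} Since $j_*\cO_V=\cO_X$, the Artin-Schreier sequence gives $j_*\Z/p=\Z/p$ and identifies $R^1j_*\Z/p$ with the Frobenius invariants of $R^1j_*\cO_V$. For affine $Y$, an invariant section over $Y\times\bA$ is a finite sum $\sum s_az^a=\sum\mathrm{Fr}(s_a)z^{pa}$. The term of lowest positive degree shows that it is constant. So $R^1j_*\Z/p$ is wound. By induction $j_*\Z/p^n=\Z/p^n$, so the sequences
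\[
0\to R^1j_*\Z/p\to R^1j_*\Z/p^n\to R^1j_*\Z/p^{n-1}
\]
are exact and $R^1j_*\Lambda$ is wound. Thus $P^0=0$, that is, $I_0\Lambda\cong I_{1/2}\Lambda$. Dualizing gives $P^2=0$. The first assertion now follows from Theorem \ref{main}.

\textbf{Step 2: equivalence of (a), (b) and (c).} The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Put $\chi(F)=\prod_i|H^i(X,F)|^{(-1)^i}$. Theorem \ref{main} gives $\chi(I_{1/2}\nu_V(1))=\chi(j_*\nu_V(1))^{-1}$. With \eqref{defect} we get
\[
\chi(j_*\nu_V(1))^2=\chi(P^1)=\prod_{x\in Z}|k(x)|^{\dim P^1_x}.
\]
Under (c) the left hand side is $1$, which forces $P^1=0$.

\textbf{Step 3: equivalence of (a) and (d).} Let $f\colon\tilde X\to X$ be a resolution which is an isomorphism over $V$. The complex $E=Rf_*\nu_{\tilde X}(1)$ is constructible, and $E^\vee\cong E$ by Theorem \ref{kato}. For $x\in Z$ put $\tilde X_x=\tilde X\times_X\Spec\cO^{sh}_{X,x}$. This is a regular two-dimensional scheme, proper over a strictly henselian local ring with one-dimensional closed fibre, so its Brauer group is zero \cite[\S1]{COP}. Since $\WL1{\tilde X}=\mathbb G_m/p^m$, the geometric stalk of $\cH^1(E)$ at $x$ is $\Pic(\tilde X_x)/p^m$. The map $\Pic(\tilde X_x)\to\Cl(\cO^{sh}_{X,x})$ is surjective with finitely generated kernel. Hence (d) holds if and only if $\cH^1(E)$ is wound.

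The complex $Q=\tau_{>0}E$ lies in $i_*\sD_c(Z)$. So $R\sHom(Q,i_*\Lambda)[-2]\cong Q^\vee$, by Lemma \ref{closed} and Theorem \ref{kato}(iii). From \eqref{local} we obtain a triangle
\begin{equation}\label{tri}
Q^\vee\to\RG_ZE\to R\sHom(\cH^0E,i_*\Lambda)[-2],
\end{equation}
whose third term lies in $\sD^{>3/2}$ by Lemma \ref{hom}. In particular $\cH^1(\RG_ZE)=\cH^1(Q^\vee)$ is constructible. Consider the exact sequence
\[
\cH^1(\RG_ZE)\to\cH^1(E)\to R^1j_*\nu_V(1)\to\cH^2(\RG_ZE).
\]
The image $G$ of the middle map is constructible and supported on $Z$. Its geometric stalk at $x$ is $\Cl(\cO^{sh}_{X,x})/p^m$.

If (a) holds, then $R^1j_*\nu_V(1)$ is wound. So is its subsheaf $G$, and (d) follows. Conversely, assume (d). Then $G$ and $\cH^1(E)$ are wound, so $Q=\tau_{>1/2}E$. Proposition \ref{trunc} with $c=2$ gives $Q^\vee\in\sD^{\le1}$. By \eqref{tri}, $\cH^2(\RG_ZE)$ embeds in a wound sheaf. Hence $R^1j_*\nu_V(1)$ is an extension of wound sheaves, and (a) holds.
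\end{proof}

\begin{example}
A rational surface singularity has finite local class groups \cite[\S17]{Li}, so it satisfies (d).

Now let $X\subset\mathbb P^3$ be the cone over a smooth plane curve $C$ of degree at least $4$, with vertex $x$. Blowing up $x$ resolves $X$. The first infinitesimal neighbourhood $C'$ of the exceptional curve in $\tilde X_x$ is the trivial square-zero extension of $C_{\bar k}$ by $\cO(1)$. Hence
\[
\Pic(C')=\Pic(C_{\bar k})\oplus H^1(C_{\bar k},\cO(1)),
\]
and the second summand is a non-zero $\bar k$-vector space. The map $\Pic(\tilde X_x)\to\Pic(C')$ is surjective \cite[21.9.12]{EGA}. So $\Pic(\tilde X_x)/p$ is infinite and (d) fails. By Theorem \ref{surface}, for $r=1$ and some $i$ the two groups in \eqref{naive} have different orders. They therefore admit no perfect pairing at all. This completes the proof of Theorem \ref{C}.
\end{example}

\section{Duality over perfect fields}

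We return to an arbitrary perfect field $k$. The site $(\Spec k)_\FRP$ is the \'etale site of perfect $k$-schemes used in \cite[\S5]{JSZ}, and its dualizing functor is $R\sHom_\Lambda(-,\Lambda)$. It costs nothing to work over a general base.

\subsection{Duality theorem}
Let $f\colon U\to S$ be any morphism. Factor it as an open immersion $j\colon U\to X$ followed by a proper morphism $\bar f\colon X\to S$. For $G\in\sD_c(U)$, choose an exhaustion $(F_n)$ of $\bD_UG$ on $X$. As in the proof of Theorem \ref{verdier}, the tower $(\bD_XF_n)$ is coinitial among the models of $G$. We define $Rf_!G$ as the homotopy limit
\[
Rf_!G=R\varprojlim_nR\bar f_*\bD_XF_n .
\]

\begin{theorem}\label{perfect}
For $F\in\sD_c(U)$ there is an isomorphism $Rf_!\,\bD_UF\cong\bD_S\,Rf_*F$ in $\sD(S)$. In particular, up to isomorphism $Rf_!$ does not depend on the choices made.
\end{theorem}

\begin{proof}
Let $(F_n)$ be the chosen exhaustion of $F$. The functors $R^q\bar f_*$ commute with filtered colimits, and the $F_n$ are uniformly bounded below. Hence $\varinjlim_n R^q\bar f_*F_n\cong R^qf_*F$ for all $q$. So $Rf_*F$ is a homotopy colimit of the $R\bar f_*F_n$, and $\bD_SRf_*F$ is a homotopy limit of the $\bD_SR\bar f_*F_n$. By Theorem \ref{kato}(iii), this tower is isomorphic to $(R\bar f_*\bD_XF_n)$.
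\end{proof}

Taking $S=\Spec k$ and using Corollary \ref{localdual}, we obtain the extension of \cite[Thm. 3]{JSZ} to singular varieties.

\begin{corollary}
Let $f\colon U\to\Spec k$ be a normal variety of dimension $d$. For every perversity $t$,
\[
Rf_!\,I_{t^*}\WL{d-r}U\cong R\sHom_\Lambda(Rf_*I_t\WL rU,\Lambda)[-d].
\]
If $t(2)=\frac12$ and $D$ is an effective Weil divisor on $U$, then
\[
Rf_!\,I_{t^*}\WL{d-r}{U|D+D_\red}\cong R\sHom_\Lambda(Rf_*I_tW_m\sF^r_{U|D},\Lambda)[-d].
\]
For proper $U$ one has $Rf_!=Rf_*$, and all these complexes are constructible. \qed
\end{corollary}

\end{document}
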